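\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[Bilinear maximal operators and curvature]{Bilinear maximal operators associated with hypersurfaces of limited curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bilinear analogue of Greenleaf's maximal theorem is proved. The maximal operator formed by the dilations of a smooth hypersurface in $\R^{2n}$ maps $L^2\times L^2$ to $L^1$ as soon as three principal curvatures are nonzero, and two are not enough. Earlier results required $n+2$. With $k$ nonzero curvatures we obtain a hexagon of exponents that does not depend on $n$. It is optimal, up to its boundary, for all odd $k\ge15$, and for all odd $k\ge5$ in the convex case. We also find exactly which exponents are admissible for every convex body with positive curvature. This range is strictly smaller than that of the sphere.
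\end{abstract}

\maketitle

\section{Introduction}

Maximal averages over the dilates of a hypersurface have been studied since the spherical maximal theorem of Stein \cite{Stein1976} and Bourgain \cite{Bourgain}. In the linear theory the sphere plays no special role. Greenleaf \cite{Greenleaf} obtained bounds that depend only on the number of nonvanishing principal curvatures, and not on the ambient dimension. Rubio de Francia gave this result the following form.

\smallskip
\noindent{\bf Theorem (\cite[Theorem A]{RdF}).}
{\it Let $k>1$, and let $\nu$ be a compactly supported finite measure on $\R^n$ with $|\wh\nu(\xi)|\le C|\xi|^{-k/2}$. Then $f\mapsto\sup_{t>0}|\int f(\cdot-ty)\,d\nu(y)|$ is bounded on $L^p(\R^n)$ for $p>(k+1)/k$.}
\smallskip

By Littman \cite{Littman}, this decay holds for smooth measures on hypersurfaces with $k$ nonvanishing principal curvatures. So two curvatures give the $L^2$ bound in every dimension.

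This paper is about the bilinear problem. Let $\Sigma$ be a smooth hypersurface in $\R^n\times\R^n$, and let $\mu$ be its surface measure multiplied by a nonnegative function in $C_c^\infty(\Sigma)$. Set
$$
A_t(f,g)(x)=\int_\Sigma f(x-ty)\,g(x-tz)\,d\mu(y,z),\qquad \mm(f,g)=\sup_{t>0}|A_t(f,g)|.
$$
We say that $\Sigma$ \emph{has $k$ curvatures} if at least $k$ principal curvatures are nonzero at each of its points. Throughout, $1/r=1/p+1/q$, as scaling demands.

For the sphere, $\mm$ was introduced in \cite{Geba} and studied in \cite{BGHHO,GHH}. Jeong and Lee \cite{JL} then proved that, for $n\ge2$ and $1<p,q\le\infty$, it maps $L^p\times L^q$ to $L^r$ exactly when $1/p+1/q<2-1/n$. Their slicing method uses the special form of the equation of the sphere; see \cite{LS} for other surfaces given by special equations, and \cite{CZ} for curves.

For general surfaces the known results rest on the decay of $\wh\mu$. Grafakos, He and Honz\'ik \cite{GHH} proved the $L^2\times L^2\to L^1$ maximal estimate for symbols with decay of order greater than $n/2+1$. This corresponds to $n+3$ curvatures; see Chen, Grafakos, He, Honz\'ik and Slav\'ikov\'a \cite{CGHHS}. The best condition known to us is that of Borges, Foster and Ou \cite{BFO}, who need $n+2$ curvatures. For general symbols the required decay must grow with $n$, even for a single dilation; see the examples in \cite{GHS}. Our main result shows that for surfaces the dimension is irrelevant, and it identifies the exact number of curvatures needed.

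\begin{thm}\label{main}
Let $n\ge2$. If $\Sigma$ has three curvatures, then $\mm$ is bounded from $L^2(\R^n)\times L^2(\R^n)$ to $L^1(\R^n)$. For every $n\ge2$ there is a hypersurface with two curvatures for which this is false.
\end{thm}

No convexity is assumed, and nothing is assumed about the position of $\Sigma$ relative to the origin. We obtain Theorem~\ref{main} from a result for general exponents. For $s>1$, let $\cH_s$ be the set of $(1/p,1/q)\in[0,1]^2$ such that
\begin{equation}\label{hex}
\max\Big\{\frac1p,\frac1q\Big\}<\frac s{s+1},\qquad
\frac1p+\frac2{(s+1)q}<1,\qquad \frac2{(s+1)p}+\frac1q<1 .
\end{equation}
This is a hexagon. Its vertices are $(0,0)$, $(\frac s{s+1},0)$, $(0,\frac s{s+1})$ and
\begin{equation}\label{vert}
\Big(\frac s{s+1},\frac12\Big),\qquad \Big(\frac{s+1}{s+3},\frac{s+1}{s+3}\Big),\qquad \Big(\frac12,\frac s{s+1}\Big).
\end{equation}
We call $\Sigma$ \emph{convex} if it lies in the boundary of a convex set that has the origin as an interior point.

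\begin{thm}\label{general}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] If $\Sigma$ has $k$ curvatures, then $\mm$ is bounded from $L^p(\R^n)\times L^q(\R^n)$ to $L^r(\R^n)$ for all $(1/p,1/q)\in\cH_s$, where
$$
s=\begin{cases}
k&\text{if $k$ is odd and $k\ge15$,}\\
k&\text{if $k$ is odd, $k\ge5$, and $\Sigma$ is convex,}\\
k-1&\text{if $k$ is even,}\\
k-4/3&\text{otherwise.}
\end{cases}
$$
\item[(b)] If $(1/p,1/q)$ is not in the closure of $\cH_k$, then for every $n\ge k+1$ there is a convex $\Sigma$ with $k$ curvatures for which $\mm$ is unbounded.
\end{enumerate}
\end{thm}

Thus in the first two cases the range that is valid in all dimensions is determined up to its boundary. In the other two cases a gap remains between $\cH_s$ and $\cH_k$, which we have not been able to close. Theorem~\ref{general} is proved in Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{main} assuming Theorem~\ref{general}]
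The point $(1/2,1/2)$ belongs to $\cH_{5/3}$, which gives the first assertion.

For the second, write $v_1=y_1-z_1$ and let $\Sigma=\{y_1=1+z_2v_1\}$. This is the graph of a quadratic polynomial with Hessian of rank two. Let $\mu$ have positive density at the point $y=z=(1,0,\dots,0)$. Let $f=g$ be the characteristic function of $[-1,1]\times[-2R,2R]^{n-1}$. Given $x\in[1,R]\times[-R,R]^{n-1}$, choose $t=x_1$. The first coordinates of $x-ty$ and $x-tz$ are then $-tz_2v_1$ and $t(1-z_2)v_1$. Integrating over $|v_1|\le1/(2t)$, near the above point, gives $\mm(f,g)(x)\ge c/x_1$. Hence $\|\mm(f,g)\|_{L^1}\ge cR^{n-1}\log R$, whereas $\|f\|_{L^2}\|g\|_{L^2}\le CR^{n-1}$.
\end{proof}

For the class of surfaces closest to the sphere we have a complete answer, boundary included. By an \emph{ovaloid} we mean the smooth boundary, with nowhere vanishing Gaussian curvature, of a convex body in $\R^{2n}$ that has the origin as an interior point.

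\begin{thm}\label{ovaloid}
Let $n\ge2$ and $1<p,q\le\infty$, and let $\mu$ be surface measure.
\begin{enumerate}
\item[(a)] The operator $\mm$ is bounded from $L^p\times L^q$ to $L^r$ for every ovaloid if and only if
$$
\frac np+\frac1q<n\qquad\text{and}\qquad\frac1p+\frac nq<n .
$$
If one of these conditions fails, then $\mm$ is unbounded for an ellipsoid.
\item[(b)] If the ovaloid $\Sigma$ is sufficiently close to the unit sphere in $C^2$, then $\mm$ is bounded from $L^p\times L^q$ to $L^r$ if and only if $1/p+1/q<2-1/n$.
\end{enumerate}
\end{thm}

So the range of Jeong and Lee is stable under perturbation, but it is not a consequence of curvature. Theorem~\ref{ovaloid} is proved in Section~\ref{sec:ovaloid}.

The main tool is an $L^2\times L^2\times L^2$ estimate for trilinear oscillatory integrals, Theorem~\ref{tri}. Its rate of decay is governed by the rank of a skew-symmetric matrix built from the mixed derivatives of the phase, and by the first variation of that matrix. For the phase of $A_t$, both can be estimated from the second fundamental form alone.

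We write $A\lesssim B$ for $A\le CB$. We write $A\lessapprox B$ if $A\le C_\ep\la^\ep B$ for every $\ep>0$, where $\la\ge1$ is the frequency parameter.

\section{Phase space decomposition}\label{sec:tri}

Divide the coordinates of $\R^d$ into three groups, so that $\R^d=E_1\oplus E_2\oplus E_3$. For $X\in\R^d$ let $X_i\in E_i$ be its components, with indices taken modulo $3$. Let $\phi$ be a smooth real function near a point $X^0$, and consider
$$
\Lambda(f_1,f_2,f_3)=\int_{\R^d} e^{i\la\phi(X)}a(X)f_1(X_1)f_2(X_2)f_3(X_3)\,dX .
$$
Let $\|\Lambda\|$ be the norm of this form on $L^2\times L^2\times L^2$. From the blocks $\phi_{ij}$ of the Hessian of $\phi$ we form the skew-symmetric matrix
$$
\cA(X)=\begin{pmatrix}0&\phi_{12}&-\phi_{13}\\-\phi_{21}&0&\phi_{23}\\ \phi_{31}&-\phi_{32}&0\end{pmatrix}.
$$

The kernel of $\cA$ has a geometric meaning. Put
$$
\pi_i(X)=\big(X_i,\nabla_{X_i}\phi(X)\big),\qquad l^i(e)=e_{i+1}-e_{i+2}\in\R^d\quad(e\in\R^d).
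$$
Then $d\pi_i(l^i(e))=(0,(\cA e)_i)$. Every triple of vectors with sum zero and with $l^i_i=0$ for each $i$ comes from a unique $e$. Hence $e\mapsto(l^1(e),l^2(e),l^3(e))$ identifies $\ker\cA$ with the space of solutions of
\begin{equation}\label{triples}
l^1+l^2+l^3=0,\qquad d\pi_i(l^i)=0\quad(i=1,2,3).
\end{equation}

Let $2\rho$ be the rank of $\cA(X^0)$, and let $\cR$ be its kernel. Define
\begin{gather*}
W=\{l\in\R^d:\ \langle\partial_l\cA(X^0)e,e'\rangle=0\text{ for all }e,e'\in\cR\},\\
\cR_0=\{e\in\cR:\ l^1(e),l^2(e),l^3(e)\in W\},\qquad
\iota=\min\{3,\ \dim\cR-\dim\cR_0\}.
\end{gather*}

\begin{thm}\label{tri}
For every $\ep>0$ there is a neighborhood $U$ of $X^0$ such that, for each $a\in C_c^\infty(U)$ and all $\la\ge1$,
$$
\|\Lambda\|\le C\la^{-\frac\rho2-\frac\iota6+\ep}.
$$
\end{thm}

\begin{rmk}\label{extend}
The range of $\cA(X^0)$ is $\cR^\perp$. So if $l\in W$ and $e\in\cR$, then $(\partial_l\cA)e+\cA\dot e=0$ for some vector $\dot e$. In other words, along a curve $X(\sigma)$ that leaves $X^0$ with velocity in $W$, every solution of \eqref{triples} can be continued smoothly so that \eqref{triples} holds up to $O(\sigma^2)$.
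\end{rmk}

When $E_3=\{0\}$, the bound $\la^{-\rho/2}$ is H\"ormander's \cite{Hormander}. Multilinear oscillatory integrals were studied systematically in \cite{CLTT}, and by phase space decompositions in \cite{GU}. As in the work of Phong and Stein \cite{PS} on two functions, we decompose according to the size of a degenerating determinant. We first estimate a single cube.

\begin{lm}\label{cube}
Let $a$ be supported in a cube of side $\theta\le1$ near $X^0$, with derivatives of order $j$ bounded by $C_j\theta^{-j}$. Let $I$ be a set of coordinates, and let $\cA_I$ be the corresponding principal submatrix of $\cA$ at the center of the cube. There is $c_0>0$, depending only on $\phi$, such that if $\cA_I$ is invertible and $\theta\|\cA_I^{-1}\|\le c_0$, then
$$
\|\Lambda\|\lesssim\theta^{(d-|I|)/2}\,\la^{-|I|/4}\,|\det\cA_I|^{-1/4}.
$$
\end{lm}

\begin{proof}
Freeze the coordinates outside $I$. Integrating over them afterwards costs $\theta^{(d-|I|)/2}$, by the Cauchy--Schwarz inequality. So we may assume that $I$ consists of all the coordinates, and we only use that $\cA(X)=\cA_I+O(\theta)$ on the cube.

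For $\alpha,\beta\in E_1\oplus E_2$ put $F(\alpha)=f_1(\alpha_1)\overline{f_2(\alpha_2)}$. The Cauchy--Schwarz inequality in $X_3$ gives
$$
|\Lambda(f_1,f_2,f_3)|^2\le\|f_3\|_{L^2}^2\iint K(\alpha,\beta)F(\alpha)\overline{F(\beta)}\,d\alpha\,d\beta,
$$
where
\begin{gather*}
K(\alpha,\beta)=\int_{E_3}e^{i\la\Psi(\alpha,\beta,Z)}a(\alpha_1,\beta_2,Z)\overline{a(\beta_1,\alpha_2,Z)}\,dZ,\\
\Psi(\alpha,\beta,Z)=\phi(\alpha_1,\beta_2,Z)-\phi(\beta_1,\alpha_2,Z).
\end{gather*}
The point is that $f_1$ has been paired with $\overline{f_2}$ rather than with $f_2$; this regrouping is known as partial transposition. It follows that $\|\Lambda\|^4\le\|KK^*\|_{L^2\to L^2}$.

The kernel of $KK^*$ at $(\alpha,\alpha')$ is an integral in $(\beta,Z,h)$ with phase
$$
G=\Psi(\alpha,\beta,Z+h)-\Psi(\alpha',\beta,Z).
$$
Let $\Delta=(\alpha-\alpha',h)\in\R^d$. Since $\Psi_{ZZ}=O(\theta)$, on the support of the amplitude we have
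$$
\nabla_{\beta,Z}G=\mathcal B\Delta+O(\theta|\Delta|),\qquad
\mathcal B=\begin{pmatrix}0&-\phi_{12}&-\phi_{13}\\ \phi_{21}&0&\phi_{23}\\ \phi_{31}&-\phi_{32}&0\end{pmatrix},
$$
with $\mathcal B$ evaluated at the center. Changing the signs of the first two block columns and of the last block row turns $\mathcal B$ into $\cA_I$. Hence $\theta|\Delta|\le c_0|\mathcal B\Delta|$. For small $c_0$ we get $|\nabla_{\beta,Z}G|\approx|\mathcal B\Delta|$, while the higher derivatives of $G$ in $(\beta,Z)$ are $O(|\Delta|)=O(\theta^{-1}|\mathcal B\Delta|)$.

Rescale $(\beta,Z)$ by $\theta$ and integrate by parts. The integral in $(\beta,Z)$ is at most $C\theta^d(1+\la\theta|\mathcal B\Delta|)^{-d-1}$. The integral of this bound in $\Delta$ is $C\la^{-d}|\det\cA_I|^{-1}$, and Schur's test finishes the proof.
\end{proof}

To add up the cubes we use a discrete nonlinear Brascamp--Lieb inequality. Inequalities of this type, and the induction on scales that proves them, are known; see \cite{BBFL,Maldague}. We include the case that we need.

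\begin{lm}\label{count}
Let $\pi_1,\pi_2,\pi_3$ be any $C^1$ maps from a neighborhood of $0\in\R^{d'}$ into Euclidean spaces. Let $2\gamma$ be the dimension of the space of solutions of \eqref{triples} at $0$. For every $\ep>0$ there is a neighborhood $U$ of $0$ such that
$$
\sum_{X\in\mathcal Z}\ \prod_{i=1}^3\nu_i\big(B(\pi_i(X),A\theta)\big)^{1/2}\le C_{A,\ep}\,\theta^{-\gamma-\ep}\prod_{i=1}^3\|\nu_i\|^{1/2}
$$
for all $A\ge1$ and $0<\theta\le1$, all $\theta$-separated sets $\mathcal Z\subset U$, and all finite positive measures $\nu_i$.
\end{lm}

\begin{proof}
Let $L_i=\ker d\pi_i(0)$. By the classification of triples of subspaces \cite[Chapter 6]{Etingof}, $\R^{d'}$ is a direct sum of lines and planes with the following properties. Each $L_i$ is the sum of its intersections with the summands, and each plane meets $L_1,L_2,L_3$ in three distinct lines. In adapted coordinates, $d\pi_i(0)=J_i\Pi_i$, where $J_i$ is injective and $\Pi_i$ acts separately on the summands. On a line, $\Pi_i$ is zero or the identity. On a plane, the three maps send $(a,b)$ to $a$, $b$ and $a+b$.

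We claim that, for every integer $L\ge2$ and all $F_i\ge0$,
\begin{equation}\label{lin}
\sum_{l\in\{1,\dots,L\}^{d'}}\ \prod_{i=1}^3F_i(\Pi_il)\le L^\gamma\prod_{i=1}^3\|F_i\|_{\ell^2}.
\end{equation}
For a line contained in at most one, exactly two, or all three of the $L_i$, the Cauchy--Schwarz inequality gives the constant $1$, $L^{1/2}$ or $L$. Such a line contributes $0$, $1$ or $2$ to $2\gamma$. For a plane the constant is $L^{1/2}$, and the contribution is $1$. Applying these inequalities to one summand after another proves \eqref{lin}.

Let $U$ be a cube centered at $0$ on which $\|d\pi_i-d\pi_i(0)\|\le1/L$. For a cube $Q\subset U$ with center $X^Q$ and side $\ell$, put
$$
B_i(Q)=B(\pi_i(X^Q),A_0\ell),\qquad w(Q)=\prod_{i}\nu_i(B_i(Q))^{1/2}.
$$
Divide $Q$ into cubes $Q'$ of side $\ell/L$. If $A_0$ is a large constant, independent of $L$, then $B_i(Q')\subset B_i(Q)$. Moreover,
$$
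\pi_i(X^{Q'})=\pi_i(X^Q)+J_i\Pi_i(X^{Q'}-X^Q)+O(\ell/L).
$$
Index the cubes $Q'$ by $l\in\{1,\dots,L\}^{d'}$. Then $B_i(Q')$ lies in a ball of radius $C\ell/L$ that depends only on $\Pi_il$. These balls have bounded overlap, because $J_i$ is injective. So \eqref{lin} gives $\sum_{Q'}w(Q')\le C_1L^\gamma w(Q)$, with $C_1$ independent of $L$. Choose $L$ so that $C_1\le L^\ep$, and iterate down to cubes of side comparable to $A\theta$. Each of them contains a bounded number of points of $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri}]
A skew-symmetric matrix of rank $2\rho$ has an invertible principal submatrix of size $2\rho$. Choose one for $\cA(X^0)$, with index set $I_0$. Near $X^0$ write
$$
\cA=\begin{pmatrix}\cA_{I_0}&R\\-R^T&*\end{pmatrix},\qquad J=\begin{pmatrix}-\cA_{I_0}^{-1}R\\ \mathrm{Id}\end{pmatrix},\qquad S=J^T\cA J .
$$
Thus $S$ is the Schur complement of $\cA_{I_0}$. It is skew-symmetric and $S(X^0)=0$. At $X^0$ the columns of $J$ form a basis of $\cR$, so $\partial_lS=J^T(\partial_l\cA)J$ there. Therefore $W=\ker dS(X^0)$. Choose a maximal family of entries of $S$ whose differentials at $X^0$ are independent. Their common zero set is a manifold $\Gamma$ with tangent space $W$ at $X^0$, and $\operatorname{dist}(X,\Gamma)\lesssim|S(X)|$.

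Split $a$ smoothly into pieces on which $|S|\approx\theta$, for dyadic $\theta>\la^{-1/3}$, and one piece on which $|S|\lesssim\theta=\la^{-1/3}$. Split each piece smoothly into cubes $Q$ of side $c\theta$, with $c$ small, and let $\Lambda_Q$ be the resulting forms. We claim that
\begin{equation}\label{onecube}
\|\Lambda_Q\|\lesssim C_\theta:=\theta^{d/2-\rho}\la^{-\rho/2}(\la\theta^3)^{-1/2}.
\end{equation}
If $\theta=\la^{-1/3}$, this is Lemma~\ref{cube} with $I=I_0$. Otherwise some entry $S_{jj'}$ has size $\approx\theta$ at the center $X^Q$. For $I=I_0\cup\{j,j'\}$ we then have $|\det\cA_I|=|\det\cA_{I_0}|S_{jj'}^2\approx\theta^2$ and $\|\cA_I^{-1}\|\lesssim\theta^{-1}$. So the lemma gives \eqref{onecube} again.

Fix $\theta$. Divide $E_i\times E_i$ into cubes $Q'\times Q''$ of side $\theta$, and let $P_{Q''}$ be the Fourier projection onto the frequencies in $-\la Q''$. Let $\nu_i$ be the measure with mass $\|P_{Q''}f_i\|_{L^2(Q')}^2$ at the center of $Q'\times Q''$. Then $\|\nu_i\|=\|f_i\|_{L^2}^2$.

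Since $\la\theta^2\ge\la^{1/3}$, integration by parts shows that the Fourier transform of the kernel of $\Lambda_Q$ has $L^2$ norm $O(\la^{-10d})$ outside the ball $B(\la\nabla\phi(X^Q),C\la\theta)$. Up to this error we may replace $f_i$ in $\Lambda_Q$ by the sum of the $P_{Q''}f_i$ with $Q''$ within $C\theta$ of $\nabla_{X_i}\phi(X^Q)$. Only the values on the projection of $Q$ to $E_i$ matter. Hence
$$
|\Lambda_Q(f_1,f_2,f_3)|\lesssim C_\theta\prod_i\nu_i\big(B(\pi_i(X^Q),C\theta)\big)^{1/2}+\la^{-10d}\prod_i\|f_i\|_{L^2}.
$$

Each $X^Q$ is within $O(\theta)$ of a point of a maximal $\theta$-separated subset of $\Gamma$, and each such point serves $O(1)$ cubes. Apply Lemma~\ref{count} to the restrictions of the $\pi_i$ to $\Gamma$. For these maps $2\gamma=\dim\cR_0\le d-2\rho-\iota$. The cubes of scale $\theta$ therefore contribute at most a constant multiple of
$$
C_\theta\,\theta^{-\gamma-\ep}\le\la^{-\rho/2}\,\theta^{\iota/2-\ep}(\la\theta^3)^{-1/2}.
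$$
Since $\iota\le3$, the sum over dyadic $\theta\ge\la^{-1/3}$ is $O(\la^{-\rho/2-\iota/6+\ep})$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{sec:proof}

We begin with some reductions. It suffices to treat continuous functions with compact support. Since $\mu\ge0$, H\"older's inequality shows that the set of $(1/p,1/q)$ for which $\mm$ is bounded is convex. Let
$$
M_1f=\mm(|f|,1),\qquad M_2g=\mm(1,|g|).
$$
These are the linear maximal operators of the two marginals of $\mu$. The Fourier transforms of the marginals are $\wh\mu(\xi,0)$ and $\wh\mu(0,\eta)$. So by the theorems of Littman and Rubio de Francia, $M_1$ and $M_2$ are bounded on $L^p$ for $p>(k+1)/k$.

A decomposition $A_t=\sum_\la A_t^\la$, over $\la=1,2,4,\dots$ and for $1\le t\le2$, will be called \emph{admissible} if
\begin{gather*}
A_t^\la(f,g)(x)=\iint K^\la_t(x-u,x-w)f(u)g(w)\,du\,dw,\\
|K_t^\la|\lesssim\la,\qquad|\nabla K_t^\la|\lesssim\la^2 .
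\end{gather*}
Fix a ball $B$ centered at the origin, large in terms of the support of $\mu$. Let $\cC_\la(p,q)$ be the best constant in
$$
\int_B\sup_{1\le t\le2}|A^\la_t(f,g)(x)|\,dx\le\cC_\la(p,q)\|f\|_{L^p}\|g\|_{L^q}
$$
for $f,g$ supported in $B$. Clearly $\cC_\la(1,1)\lesssim\la$. After linearizing the supremum, complex interpolation shows that $\log\cC_\la$ is a convex function of $(1/p,1/q)$. The next proposition is proved in the Appendix (Section~\ref{sec:app}).

\begin{prop}\label{global}
Let $1<p,q\le2$. Suppose that $M_1$ is bounded on $L^p$, that $M_2$ is bounded on $L^q$, and that $\cC_\la(p,q)\lesssim\la^{-\delta}$ for some $\delta>0$ and some admissible decomposition. Then $\mm$ is bounded from $L^p\times L^q$ to $L^r$.
\end{prop}

By a partition of unity we may assume that $\mu$ is supported in a small neighborhood of a given point $P^0\in\Sigma$. We may permute the coordinates of $\R^n$ and exchange $f$ and $g$. So we may assume that $\Sigma$ is given by
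$$
\Phi(y,z):=y_1-\varphi(\tilde y,z)=0,\qquad y=(y_1,\tilde y),
$$
and that $d\mu=\chi(\tilde y,z)\,d\tilde y\,dz$. Write the Dirac mass on $\R$ as $\sum_\la\psi_\la$. Here $\psi_1$ is a Schwartz function, and $\psi_\la=\la\psi(\la\,\cdot)$ for $\la\ge2$, with $\wh\psi\in C_c^\infty(\R\setminus\{0\})$. This gives the admissible decomposition
\begin{gather*}
A_t^\la(f,g)(x)=\iint t^{1-2n}\chi\Big(\frac{\tilde x-\tilde u}t,\frac{x-w}t\Big)\psi_\la(\Theta)f(u)g(w)\,du\,dw,\\
\Theta=t\,\Phi\Big(\frac{x-u}t,\frac{x-w}t\Big).
\end{gather*}
For $\la\ge2$, insert $\psi_\la(\Theta)=c\la\int e^{i\la\tau\Theta}\wh\psi(\tau)\,d\tau$ and integrate in $u_1$. Tested against a function $f_3(x,t)$, with a smooth cutoff in $(x,t)$, the function $A^\la_t(f,g)(x)$ becomes $\la^{1/2}\Lambda(f_1,g,f_3)$. The variables and the phase are
$$
X_1=(\tau,\tilde u),\quad X_2=w,\quad X_3=(x,t),\qquad
\phi=\tau\Big(x_1-t\varphi\Big(\frac{\tilde x-\tilde u}t,\frac{x-w}t\Big)\Big),
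$$
and $f_1(\tau,\tilde u)=\la^{1/2}\int f(u)e^{-i\la\tau u_1}du_1$, so that $\|f_1\|_{L^2}=c\|f\|_{L^2}$. Here $d=3n+1$.

A derivative in $t$ produces a form of the same type, multiplied by $\la$. We use
\begin{equation}\label{sob}
\sup_{[1,2]}|F|^2\le\int_1^2|F|^2\,dt+2\int_1^2|F|\,|F'|\,dt .
\end{equation}
By Theorem~\ref{tri} and compactness we conclude that
\begin{equation}\label{L2}
\cC_\la(2,2)\lessapprox\la^{1-b/2}\quad\text{if}\quad\rho+\iota/3\ge b\ \text{ on the support of the amplitude.}
\end{equation}

To compute $\rho$ and $\iota$ we pass to the conormal bundle
$$
\cN=\{(y,z,\xi,\eta):\ (y,z)\in\Sigma,\ (\xi,\eta)=\tau\nabla\Phi(y,z),\ \tau\ne0\}.
$$
Given $X$, put $\tilde y=(\tilde x-\tilde u)/t$, $z=(x-w)/t$ and $y_1=\varphi(\tilde y,z)$. This identifies $X$ with a triple consisting of $x$, $t$ and a point of $\cN$. Direct differentiation shows that, up to signs and the order of the coordinates,
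\begin{equation}\label{pis}
\pi_1=(x-ty,\ \xi),\qquad\pi_2=(x-tz,\ \eta),\qquad\pi_3=(x,\ t,\ \xi+\eta,\ y\cdot\xi+z\cdot\eta).
\end{equation}

We regard $\Xi=(\xi,\eta)$ and $v=y-z$ as functions on $\cN$. Fix a point of $\cN$, with tangent space $T$. Let $V=d\Xi(T)$ and $N=\dim V$. We use the following standard facts.
\begin{itemize}
\item $N-1$ is the number of nonvanishing principal curvatures at $(y,z)$.
\item On $T$ we have $\xi\cdot dy+\eta\cdot dz=0$. Hence $d(y\cdot\xi+z\cdot\eta)=y\cdot d\xi+z\cdot d\eta$, and $T$ is Lagrangian. In particular $(dy,dz)$ maps $\ker d\Xi$ isomorphically onto $V^\perp$.
\item The formula
$$
\II\big(d\Xi(\om),d\Xi(\om')\big)=dy(\om)\cdot d\xi(\om')+dz(\om)\cdot d\eta(\om')
$$
defines a symmetric form on $V$ with radical $\R\Xi$. The right side is a nonzero multiple of the second fundamental form of $\Sigma$.
\end{itemize}
Finally, let
$$
D=\{c\in\R^n:\ (c,0)\in V\text{ and }(0,c)\in V\}.
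$$

\begin{lm}\label{geom}
At every point $X$ we have $\rho\ge N-\dim D$ and $\rho+\iota/3\ge(s+3)/2$, where $s$ is as in Theorem~\ref{general}.
\end{lm}

\begin{proof}
Write tangent vectors as $(\dot x,\dot t,\om)$ with $\om\in T$. By \eqref{pis}, the solutions of \eqref{triples} are
$$
l^1=(\dot x,\dot t,\om'),\qquad l^2=-(\dot x,\dot t,\om),\qquad l^3=(0,0,\om-\om'),
$$
where $\dot x=\dot t\,y+t\,dy(\om')$ and, for some $c\in\R^n$,
\begin{gather}
d\Xi(\om)=(c,0),\qquad d\Xi(\om')=(0,c),\qquad c\cdot v=0,\label{sys1}\\
t\,dz(\om)-t\,dy(\om')-\dot t\,v=0.\label{sys2}
\end{gather}
Let $D_0=D\cap v^\perp$. Let $D_1\subset D_0$ be the space of vectors $c$ that occur in some solution.

The solutions with $c=0$ form the kernel of the linear map \eqref{sys2} on $\ker d\Xi\times\ker d\Xi\times\R$. This space has dimension $2(2n-N)+1$. A vector $c'$ is orthogonal to the range of the map exactly when $(0,c')\in V$, $(c',0)\in V$ and $c'\cdot v=0$. So the range is $D_0^\perp$, and
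$$
\dim\cR=\dim D_1+2(2n-N)+1-(n-\dim D_0).
$$
Since $2\rho=3n+1-\dim\cR$, we get
\begin{equation}\label{rank}
2\rho=2N-\dim D_0-\dim D_1 .
\end{equation}
This proves the first assertion. As $D\times D\subset V$, it also gives $\rho\ge N/2$.

The number $s$ is a nondecreasing function of $k$, so we may assume that $k=N-1$. If $\rho>N/2$, then $\rho\ge(k+2)/2$ for even $k$ and $\rho\ge(k+3)/2$ for odd $k$, which is enough. It remains to treat the case $N=2m$, $\rho=m$. By \eqref{rank}, this forces
$$
V=D\times D,\qquad v\perp D,\qquad D_1=D,\qquad\dim D=m .
$$
Let $D_2\subset D$ be the space of vectors $c$ that come from $\cR_0$. Since $\cR$ maps onto $D$,
\begin{equation}\label{iota}
\dim\cR-\dim\cR_0\ge m-\dim D_2 .
\end{equation}
We claim that
\begin{equation}\label{orth}
\II\big((c,-c),(\tilde c,0)\big)=\II\big((c,-c),(0,\tilde c)\big)=0\qquad\text{for all }c,\tilde c\in D_2 .
\end{equation}

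Let $v^0$ be the value of $v$ at our point. Because $V=D\times D$ and $v^0\perp D$, the functions $v^0\cdot\xi$ and $v^0\cdot\eta$ on $\cN$ have a critical point there. Let $H$ and $H'$ be their Hessians, which are symmetric forms on $T$.

Take any solution $(\om,\om',\dot t,c)$. Let $\vartheta\in T$ be the last component of a vector in $W$. By Remark~\ref{extend}, the solution can be continued along a curve in $\cN$ with velocity $\vartheta$ so that \eqref{sys1} holds up to $O(\sigma^2)$. Take the inner product with $v^0$ of each of the four vector equations in \eqref{sys1}, and differentiate at $\sigma=0$. The derivatives of $\om$ and $\om'$ drop out, since we are at a critical point. We find
$$
H(\vartheta,\om)=H'(\vartheta,\om')=v^0\cdot\dot c,\qquad H'(\vartheta,\om)=H(\vartheta,\om')=0 .
$$
Differentiating the equation $c\cdot v=0$ gives
$$
v^0\cdot\dot c=-c\cdot dv(\vartheta)=-\II\big((c,-c),d\Xi(\vartheta)\big).
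$$
Now take two solutions in $\cR_0$, the second marked by tildes. Each of $\om,\om',\tilde\om,\tilde\om'$ can serve as $\vartheta$, for either solution. By the symmetry of $H$ and $H'$,
\begin{align*}
-\II\big((c,-c),(0,\tilde c)\big)&=H(\tilde\om',\om)=H(\om,\tilde\om')=0,\\
-\II\big((c,-c),(\tilde c,0)\big)&=H'(\tilde\om,\om')=H'(\om',\tilde\om)=0 .
\end{align*}
This proves \eqref{orth}.

Thus $V$ contains two subspaces, of dimensions $\dim D_2$ and $2\dim D_2$, that are orthogonal for $\II$. The radical of $\II$ is a line, so $3\dim D_2\le2m+1$. By \eqref{iota},
$$
\dim\cR-\dim\cR_0\ge\lceil(m-1)/3\rceil .
$$
Hence $\iota\ge1$, because $m\ge2$. Also $\iota=3$ if $m\ge8$, that is, if $k\ge15$.

Suppose that $\Sigma$ is convex. Then $\II$ is semidefinite, and \eqref{orth} shows that $(c,-c)\in\R\Xi$ for $c\in D_2$. But $(y,z)\cdot(c,-c)=v\cdot c=0$, while $(y,z)\cdot\Xi\ne0$ because the origin is an interior point. So $D_2=\{0\}$, and $\iota=3$ as soon as $k\ge5$. In every case $m+\iota/3\ge(s+3)/2$.
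\end{proof}

Lemma~\ref{geom} and \eqref{L2} give
\begin{equation}\label{22}
\cC_\la(2,2)\lessapprox\la^{(1-s)/4}.
\end{equation}
For the two off-diagonal vertices in \eqref{vert} we also need estimates with one function in $L^1$.

\begin{lm}\label{12}
If the support of $\chi$ is small enough, then $\cC_\la(2,1)\lesssim\la^{1/2}$. Moreover, either $\cC_\la(1,2)\lessapprox\la^{1/2}$, or there is $j\in\{0,1\}$ such that
$$
\cC_\la(1,2)\lesssim\la^{1-j/4}\qquad\text{and}\qquad\cC_\la(2,2)\lessapprox\la^{(1+j-k)/2}.
$$
\end{lm}

\begin{proof}
By the Cauchy--Schwarz inequality, $\cC_\la(1,2)\lesssim\la\,\Omega^{1/2}$. Here $\Omega$ is the supremum, over $x$, $u$, $t$ and $\sigma\in\R$, of the measure of the set of $w$ in the support of the amplitude with $|\Theta-\sigma|\le1/\la$. If $\nabla_z\Phi(P^0)\ne0$, then $\Omega\lesssim1/\la$. Since $\partial_{y_1}\Phi=1$, the same argument in $u$ gives the bound for $\cC_\la(2,1)$.

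Assume now that $\nabla_z\Phi(P^0)=0$, and let $j$ be the rank of $\Phi_{zz}(P^0)$. By the Morse lemma with parameters, $\Omega\lesssim\la^{-j/2}$ if $j\le1$, and $\Omega\lessapprox1/\la$ if $j\ge2$. So we may assume that $j\le1$. There are two cases.

Suppose that, for some $i$, the vector $\nabla_y\partial_{z_i}\Phi+\nabla_z\partial_{z_i}\Phi$ is not a multiple of $\nabla_y\Phi$ at $P^0$. Then, for fixed $u$ and $t$, the mixed Hessian of $\tau\Theta$ with respect to $x$ and $(\tau,w)$ has rank at least two. By H\"ormander's estimate, the oscillatory integral operator with phase $\la\tau\Theta$ has norm $O(\la^{-1})$ from $L^2_{\tau,w}$ to $L^2_x$. Hence
$$
\|A_t^\la(f,g)\|_{L^2(B)}+\la^{-1}\|\partial_tA_t^\la(f,g)\|_{L^2(B)}\lesssim\|f\|_{L^1}\|g\|_{L^2},
$$
and \eqref{sob} gives $\cC_\la(1,2)\lesssim\la^{1/2}$.

In the other case, consider the points of $\cN$ over $P^0$. There $dy$ is orthogonal to $\nabla_y\Phi$, and so
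$$
d\eta=\tau(\Phi_{zy}\,dy+\Phi_{zz}\,dz)=\tau\,\Phi_{zz}(dz-dy).
$$
Since $D\subset d\eta(T)$, we get $\dim D\le j$. By Lemma~\ref{geom}, $\rho\ge k+1-j$ at these points. The rank is lower semicontinuous, so the same holds nearby, and \eqref{L2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(a)]
We show that $\cC_\la\lessapprox1$ at the three points \eqref{vert}. For the middle one, interpolate between $\cC_\la(1,1)\lesssim\la$ and \eqref{22}, with weights $\frac{s-1}{s+3}$ and $\frac4{s+3}$.

For the first one, interpolate between $\cC_\la(1,2)$ and $\cC_\la(2,2)$, with weights $\frac{s-1}{s+1}$ and $\frac2{s+1}$. In the first alternative of Lemma~\ref{12} the resulting power of $\la$ is zero, by \eqref{22}. In the second it is
$$
\frac{s-k}{s+1}\quad(j=0),\qquad\frac{3s+5-4k}{4(s+1)}\quad(j=1).
$$
Both numbers are nonpositive, since $s=5/3$ for $k=3$, $s=3$ for $k=4$, and $s\le k$ for $k\ge5$. The third point is treated in the same way, using $\cC_\la(2,1)$.

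By \eqref{22}, there is power decay at $(1/2,1/2)$. So there is power decay throughout the interior of the quadrilateral spanned by this point and the points \eqref{vert}. In that interior $(k+1)/k<p,q<2$, so Proposition~\ref{global} applies. The bounds for $M_1$ and $M_2$ give the points $(1/p,0)$ and $(0,1/p)$ with $p>(k+1)/k$. The convex hull of all these points contains $\cH_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(b)]
An example in $\R^m\times\R^m$ gives one in $\R^n\times\R^n$ for $n\ge m$: take the cylinder over the surface, and let $f$ and $g$ equal $1$ on a large cube in the new variables. By symmetry it suffices to find examples for the condition on $1/p$ and for the second inequality in \eqref{hex}. Let $\delta>0$ be small.

For $n=k+1$, take $\Sigma=\{|y|=1\}$. Let $f$ be the characteristic function of $B(0,\delta)$, and let $g=1$ on a large ball. Then $\mm(f,g)\gtrsim\delta^k$ for $|x|\approx1$. So boundedness forces $1/p\le k/(k+1)$.

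If $k=2m-1$, take the ellipsoid
\begin{equation}\label{ell}
\Sigma=\{|y|^2+|y-z|^2=1\}\subset\R^m\times\R^m .
\end{equation}
Let $f$ and $g$ be the characteristic functions of $\{|u|\le\delta\}$ and $\{||w|-1|\le C\delta\}$. For $1\le|x|\le2$ choose $t^2=|x|^2+1$. The points $u=x-ty$ and $w=x-tz$ satisfy $|x-u|^2+|w-u|^2=t^2$. So $f(u)=1$ implies $g(w)=1$, and
\begin{equation}\label{elllow}
\mm(f,g)(x)\gtrsim\delta^m\qquad(1\le|x|\le2).
\end{equation}
Boundedness forces $m/p+1/q\le m$, where $m=(k+1)/2$.

If $k=2m-2$, write $y=(y',y_m)$ and $v=y-z=(v',v_m)$ in $\R^m$. Put $\ell=v_m-|v'|$. Take the piece of
$$
y_m=\ell+\sqrt{1-|y'|^2-\ell^2}
$$
near a point with $y'=0$, $|v'|=1$ and $\ell=0$. This is the graph of a concave function of $(y',v)$ whose tangent planes pass above the origin, so it is convex in our sense. At that point the Hessian is that of $-|v'|-\frac12|y'|^2-\frac12\ell^2$. Its rank is $(m-2)+(m-1)+1=k$.

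Let $f$ and $g$ be the characteristic functions of
$$
\{|u'|\le\delta,\ |u_m|\le C\delta^{1/2}\}\qquad\text{and}\qquad\{|w|\le C,\ |w_m-|w'||\le C\delta\}.
$$
For $x$ near $(0,\dots,0,1)$ choose $t=|x|$. The part of $\Sigma$ where $|x'-ty'|\le\delta$ and $|\ell|\le\delta^{1/2}$ has measure $\approx\delta^{m-1/2}$. On it, $u=x-ty$ satisfies $u_m=-t\ell+O(\delta)$. The point $w=x-tz=u+tv$ satisfies $w_m-|w'|=u_m+t\ell+O(\delta)=O(\delta)$. Hence $\mm(f,g)(x)\gtrsim\delta^{m-1/2}$. Boundedness forces $(m-\frac12)/p+1/q\le m-\frac12$, where now $m-\frac12=(k+1)/2$.
\end{proof}

\begin{rmk}
The last two examples exist in every dimension with $2n-1\ge k$. If $k\ge n+1$, then $M_1$ and $M_2$ are bounded for all $p>1$, by \cite[Theorem B]{RdF}. By convexity, the first condition in \eqref{hex} may then be dropped. So for fixed $n$ and $k\ge n+1$, in the cases where $s=k$, the last two conditions in \eqref{hex} describe the best possible range up to its boundary.
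\end{rmk}

\section{Applications to ovaloids}\label{sec:ovaloid}

In this section $\Sigma$ is an ovaloid and $n\ge2$. The marginals of $\mu$ have bounded densities. Indeed, wherever a defining function has vanishing $z$-gradient, its Hessian in $z$ is definite, and the same is true for $y$. So $M_1$ and $M_2$ are dominated by the Hardy--Littlewood maximal function.

We now use a Littlewood--Paley decomposition $1=\sum_\la\beta_\la(\xi,\eta)$ of $\R^{2n}$. Let $A_t^\la$ be the bilinear operator with symbol $\wh\mu(t\xi,t\eta)\beta_\la(\xi,\eta)$. This decomposition is admissible. The next estimate has the exponent of \eqref{22} with $s=2n-1$, and it includes the case $n=2$.

\begin{lm}\label{ov22}
For this decomposition, $\cC_\la(2,2)\lesssim\la^{(1-n)/2}$.
\end{lm}

\begin{proof}
Let $h$ be the support function of $\Sigma$. By stationary phase, $\wh\mu(\Xi)$ is a sum of two terms $e^{\mp ih(\pm\Xi)}a_\pm(\Xi)$, where the $a_\pm$ are symbols of order $\frac12-n$. We treat the upper sign, and $\la\ge2$. We claim that, uniformly in $\zeta$ and $\tau$,
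\begin{equation}\label{sub}
\big|\{\xi:\ |(\xi,\zeta-\xi)|\approx\la,\ |\tau+h(\xi,\zeta-\xi)|\le1\}\big|\lesssim\la^{n-1}.
\end{equation}
The gradient of $\xi\mapsto h(\xi,\zeta-\xi)$ is $y-z$, where $(y,z)=\nabla h$. At a critical point we have $y\cdot\zeta=h>0$, so $\zeta\ne0$. The Hessian of $h$ is positive semidefinite and vanishes only in the radial direction. Hence the Hessian in $\xi$ is positive definite at that point. Near a regular point, or near a nondegenerate minimum in $n\ge2$ variables, a function takes values in an interval of length $\delta$ on a set of measure $O(\delta)$. Compactness and homogeneity give \eqref{sub}.

Multiply our term of $A_t^\la(f,g)(x)$ by a smooth cutoff in $t$. Its Fourier transform in $(x,t)$, at $(\zeta,\tau)$, is at most
$$
C\la^{\frac12-n}\int_{|(\xi,\zeta-\xi)|\approx\la}\frac{|\wh f(\xi)|\,|\wh g(\zeta-\xi)|}{(1+|\tau+h(\xi,\zeta-\xi)|)^2}\,d\xi .
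$$
By the Cauchy--Schwarz inequality and \eqref{sub}, its $L^2$ norm is $O(\la^{-n/2}\|f\|_{L^2}\|g\|_{L^2})$. A derivative in $t$ costs a factor $\la$, and \eqref{sob} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ovaloid}]
(a) Interpolating Lemma~\ref{ov22} with $\cC_\la(1,1)\lesssim\la$ gives $\cC_\la(p,p)\lesssim\la^{(n+1)/p-n}$ for $1\le p\le2$. By Proposition~\ref{global}, $\mm$ is bounded for $(n+1)/n<p=q\le2$. It is also bounded when one exponent is infinite and the other exceeds $1$. Convexity gives the stated range.

For the converse, take \eqref{ell} with $m=n$, and suppose that $n/p+1/q\ge n$. Let $f$ be the characteristic function of the unit ball. For $L$ consecutive large integers $j$, let $g=2^{-j(n-1)/q}$ on the shell $||w|-2^j|\le C$, and let $g=0$ elsewhere. Then $\|g\|_{L^q}\approx L^{1/q}$. By \eqref{elllow} with $\delta=2^{-j}$, and by scaling,
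$$
\mm(f,g)(x)\gtrsim2^{-jn}2^{-j(n-1)/q}\ge2^{-jn/r}\qquad(2^j\le|x|\le2^{j+1}).
$$
So $\|\mm(f,g)\|_{L^r}\gtrsim L^{1/r}$. As $p<\infty$, we have $1/r>1/q$, and $\mm$ is unbounded. Exchanging $y$ and $z$ gives the other condition.

(b) Let $G$ be the square of the Minkowski functional of $\Sigma$. For the unit sphere, $\nabla_x\nabla_wG(x-u,x-w)=-2\,\mathrm{Id}$. So this matrix is invertible whenever $\Sigma$ is $C^2$-close to the sphere and $(x-u,x-w)\ne0$.

The kernel of $A_t$ is a smooth, compactly supported multiple of $\delta(G-t^2)$, and we may take the multiple to vanish near the origin. Replacing $\delta$ by $\psi_{\la'}$ gives pieces $\tilde A_t^{\la'}$. The mixed Hessian of $\tau(G(x-u,x-w)-t^2)$ with respect to $(x,t)$ and $(\tau,w)$ has determinant $\pm2t\tau^n\det\nabla_x\nabla_wG\ne0$. As in Lemma~\ref{12}, H\"ormander's estimate and \eqref{sob} give
$$
\int_B\sup_{1\le t\le2}|\tilde A_t^{\la'}(f,g)|\,dx\lesssim(\la')^{1-n/2}\|f\|_{L^1}\|g\|_{L^2}
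$$
for all $f$ and $g$.

The kernel of $A_t^\la$ is the sum over $\la'$ of the kernels of $\tilde A_t^{\la'}$, convolved with $\check\beta_\la$. This convolution has bounded $L^1$ norm, so it preserves the last estimate. By nonstationary phase, the terms with $\la'\not\approx\la$ contribute $O((\la+\la')^{-n})$. Hence $\cC_\la(1,2)\lesssim\la^{1-n/2}$, and by symmetry the same bound holds for $\cC_\la(2,1)$.

Interpolation with $\cC_\la(1,1)$ shows that $\cC_\la\lesssim1$ at $(1/p,1/q)=(1,1-\frac1n)$ and at $(1-\frac1n,1)$. By Lemma~\ref{ov22} and Proposition~\ref{global}, $\mm$ is bounded in the interior of the triangle spanned by these two points and $(\frac12,\frac12)$. Convexity gives the stated range.

Conversely, if $f=g$ is the characteristic function of the unit ball, choose $t$ with $(x,x)\in t\Sigma$. This gives $\mm(f,g)(x)\gtrsim|x|^{1-2n}$ for large $x$. So $1/r<2-1/n$ is necessary.
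\end{proof}

\section{Appendix: Proof of Proposition~\ref{global}}\label{sec:app}

We use a bilinear form of the bootstrap argument of Nagel, Stein and Wainger \cite{NSW}. For other ways of passing from one scale to all scales, see \cite{BFO,CDY}.

\begin{proof}[Proof of Proposition~\ref{global}]
Note that $r\le1$. Let $\mm_j$ be the supremum of $|A_t|$ over $2^{-j}\le t\le2^{1-j}$. We first show that $\mm_j$ is bounded, and that for some $\delta_1>0$
\begin{equation}\label{decay}
\|\mm_j(f,g)\|_{L^r}\lesssim2^{-\delta_1l}\|f\|_{L^p}\|g\|_{L^q}
\end{equation}
whenever $\wh f$ or $\wh g$ is supported in $\{|\xi|\approx2^{j+l}\}$ with $l\ge1$.

By scaling we may take $j=0$. For $x$ in a unit cube $Q$, we may multiply $f$ and $g$ by a smooth cutoff supported in a fixed dilate $Q^*$ of $Q$. Summing in $\la$ gives
$$
\int_Q\mm_0(f,g)\,dx\lesssim\|f\|_{L^p(Q^*)}\|g\|_{L^q(Q^*)},
$$
and the terms with $\la>2^{l/4}$ satisfy this bound with an extra factor $2^{-\delta l/4}$. Suppose that $\wh f$ is supported in $\{|\xi|\approx2^l\}$. Then $f=2^{-l}\operatorname{div}F$ with $\|F\|_{L^p}\lesssim\|f\|_{L^p}$. After an integration by parts, the terms with $\la\le2^{l/4}$ contribute at most $C2^{-l/2}\|F\|_{L^p(Q^*)}\|g\|_{L^q(Q^*)}$. The case of $g$ is the same. Now use $\int_Q\mm_0^r\le(\int_Q\mm_0)^r$, and sum over $Q$ by H\"older's inequality. This proves both assertions.

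Let $\mathcal K<\infty$ be the norm of $\max_{|j|\le J}\mm_j$. By monotone convergence, this norm also applies to nonnegative lower semicontinuous functions. We must bound $\mathcal K$ independently of $J$.

Write $f=S_jf+\sum_{a\ge1}\Delta_{j+a}f$ for the usual Littlewood--Paley decomposition, and let $M$ be the Hardy--Littlewood maximal operator. For $t\approx2^{-j}$ and bounded $y$ we have $|S_jf(x-ty)|\lesssim Mf(x)$. Hence
$$
\mm_j(f,g)\lesssim Mf\cdot M_2g+M_1f\cdot Mg+Mf\cdot Mg+\sum_{a,b\ge1}\mm_j(\Delta_{j+a}f,\Delta_{j+b}g).
$$
The first three terms are bounded in $L^r$ by hypothesis.

Fix $a$ and $b$, put $l=\max\{a,b\}$, and let $0<\kappa<1$. Let $\mathcal Gf=(\sum_i|\Delta_if|^2)^{1/2}$, and let $\tilde\Delta_i$ be a slightly wider projection with $\tilde\Delta_i\Delta_i=\Delta_i$. Split $\Delta_{j+a}f=f_j'+f_j''$, where
$$
f_j'=\tilde\Delta_{j+a}\big(\mathbf 1_{\{|\Delta_{j+a}f|>\kappa\mathcal Gf\}}\,\Delta_{j+a}f\big).
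$$
Then $|f_j'|\lesssim M\mathcal Gf$ and $|f_j''|\lesssim\kappa M\mathcal Gf$. At each point, the inequality $|\Delta_{j+a}f|>\kappa\mathcal Gf$ holds for at most $\kappa^{-2}$ values of $j$. Hence
$$
\sum_j\|f_j'\|_{L^p}^p\lesssim\kappa^{-2}\|\mathcal Gf\|_{L^p}^p\lesssim\kappa^{-2}\|f\|_{L^p}^p .
$$
Split $\Delta_{j+b}g$ in the same way. By positivity,
$$
\mm_j(\Delta_{j+a}f,\Delta_{j+b}g)\le C\kappa\,\mm_j(M\mathcal Gf,M\mathcal Gg)+\mm_j(f_j',g_j').
$$
For the last term, bound the maximum in $j$ by the $\ell^r$ norm, and use \eqref{decay} and H\"older's inequality. We obtain
$$
\Big\|\max_{|j|\le J}\mm_j(\Delta_{j+a}f,\Delta_{j+b}g)\Big\|_{L^r}^r\lesssim\big(\kappa^r\mathcal K^r+\kappa^{-2}2^{-\delta_1rl}\big)\|f\|_{L^p}^r\|g\|_{L^q}^r .
$$
Choose $\kappa=\kappa_02^{-\delta_1rl/4}$ and sum over $a$ and $b$. This gives $\mathcal K^r\le C\kappa_0^{-2}+C\kappa_0^r\mathcal K^r$, with $C$ independent of $J$ and $\kappa_0$. For small $\kappa_0$ the last term is absorbed, and we let $J\to\infty$.
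\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHHO} J. Barrionuevo, L. Grafakos, D. He, P. Honz\'ik and L. Oliveira, \emph{Bilinear spherical maximal function}, Math. Res. Lett. 25 (2018).

\bibitem{BBFL} J. Bennett, N. Bez, T. Flock and S. Lee, \emph{Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. 140 (2018).

\bibitem{BFO} T. Borges, B. Foster and Y. Ou, \emph{Sobolev smoothing estimates for bilinear maximal operators with fractal dilation sets}, arXiv:2311.17288.

\bibitem{Bourgain} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986).

\bibitem{CDY} M. Cao, B. Du and K. Yabuta, \emph{Multi-scale analysis for multilinear operators}, arXiv:2610.16088.

\bibitem{CGHHS} J. Chen, L. Grafakos, D. He, P. Honz\'ik and L. Slav\'ikov\'a, \emph{Bilinear maximal functions associated with surfaces}, Proc. Amer. Math. Soc. 150 (2022).

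\bibitem{CLTT} M. Christ, X. Li, T. Tao and C. Thiele, \emph{On multilinear oscillatory integrals, nonsingular and singular}, Duke Math. J. 130 (2005).

\bibitem{CZ} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, arXiv:2203.16725.

\bibitem{Etingof} P. Etingof et al., \emph{Introduction to Representation Theory}, Student Mathematical Library 59, Amer. Math. Soc., 2011.

\bibitem{Geba} D.-A. Geba, A. Greenleaf, A. Iosevich, E. Palsson and E. Sawyer, \emph{Restricted convolution inequalities, multilinear operators and applications}, Math. Res. Lett. 20 (2013).

\bibitem{GHH} L. Grafakos, D. He and P. Honz\'ik, \emph{Maximal operators associated with bilinear multipliers of limited decay}, J. Anal. Math. 143 (2021); arXiv:1804.08537.

\bibitem{GHS} L. Grafakos, D. He and L. Slav\'ikov\'a, \emph{$L^2\times L^2\to L^1$ boundedness criteria}, arXiv:1802.09400.

\bibitem{Greenleaf} A. Greenleaf, \emph{Principal curvature and harmonic analysis}, Indiana Univ. Math. J. 30 (1981).

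\bibitem{GU} P. Gressman and E. Urheim, \emph{Multilinear oscillatory integral operators and geometric stability}, J. Geom. Anal. 31 (2021).

\bibitem{Hormander} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973).

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner--Riesz operators}, J. Funct. Anal. 279 (2020), 108629.

\bibitem{LS} S. Lee and K. Shuin, \emph{Bilinear maximal functions associated with degenerate surfaces}, J. Funct. Anal. 285 (2023).

\bibitem{Littman} W. Littman, \emph{Fourier transforms of surface-carried measures and differentiability of surface averages}, Bull. Amer. Math. Soc. 69 (1963).

\bibitem{Maldague} D. Maldague, \emph{Regularized Brascamp--Lieb inequalities and an application}, Q. J. Math. 73 (2022).

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978).

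\bibitem{PS} D. H. Phong and E. M. Stein, \emph{The Newton polyhedron and oscillatory integral operators}, Acta Math. 179 (1997).

\bibitem{RdF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. 53 (1986).

\bibitem{Stein1976} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976).

\end{thebibliography}

\end{document}
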